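# Stable fluctuations and sharp tails for the parabolic Anderson model with Lévy white noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the fluctuations of spatial averages of the parabolic Anderson model driven by a light-tailed Lévy white noise with positive jumps, in every dimension. For $d\ge3$ they are stable of index $1+2/d$, even for Poisson noise. For $d=2$ they are Gaussian on an anomalous scale. In both cases the limits at distinct times are independent. For $d=1$ we find the rate in the central limit theorem: it is $R^{-1/2+o(1)}$, but not $O(R^{-1/2})$. The main step is to prove that the solution has a regularly varying tail.

## 1. Introduction

Let $N$ be a Poisson random measure on $(0,\infty)\times\mathbb R^d\times(0,\infty)$ with intensity $dt\,dx\,\nu(dz)$. Let
$$L(dt,dx)=\int z\,\big(N(dt,dx,dz)-dt\,dx\,\nu(dz)\big),\qquad m_p=\int z^p\nu(dz),\qquad \alpha=1+\frac2d .$$
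We assume throughout:

**(H)** $\nu\ne0$, and $m_{p_0}+m_\alpha<\infty$ for some $p_0\in(1,\alpha)$ with $p_0\le2$.

This covers Poisson noise, gamma noise and many noises of infinite variation. With $G$ the heat kernel of $\frac12\Delta$, the parabolic Anderson model is
$$u(t,x)=1+\int_0^t\!\!\int_{\mathbb R^d}G_{t-s}(x-x')\,u(s,x')\,L(ds,dx').$$
It has a unique predictable solution whose $p_0$-th moments are bounded on bounded time intervals [12]. The solution is nonnegative [2], stationary in $x$, and has mean one. Put
$$\vartheta(r)=\frac{\log\log\log r}{\log\log r}.$$
The function $r^{\vartheta(r)}$ grows faster than every power of $\log r$ and slower than every power of $r$.

### Previous results

For Gaussian white noise in $d=1$, Huang, Nualart and Viitasaari [7] proved a central limit theorem for $\int_{-R}^R(u(t,x)-1)dx$ with rate $R^{-1/2}$. Balan, Le Gall and Wang [1] treated Lévy noise in $d=1$. They obtained rates $R^{-\gamma}$ with $\gamma<1/3$, and a functional limit theorem. Le Gall and Wang [10] extended this to Lipschitz coefficients, with the same rates.

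For $d\ge2$ the solution has infinite variance, and I know of no fluctuation theorem for its spatial averages. Kim, Kim and Yi [9] recently found stable limits in a different setting: a time-independent Gaussian potential in $d=1$, with time tending to infinity.

The best known tail estimates are due to Chong and Kevei [6, Section 3]. They bound $P(u(t,0)>r)$ above and below by expressions of order $r^{-\alpha+C\vartheta(r)}$, with two different unspecified constants $C$. Such bounds do not give regular variation, which is what a stable limit requires.

### New results

For $d\ge2$ and large $R$, let $a_R(t)$ be the solution $a$ of
$$m_\alpha R^d\int_0^tE\big[(u(s,0)/a)^2\wedge1\big]ds=1. \tag{1.1}$$
Put $\psi_2(b)=-b^2/2$, and for $\alpha<2$ put
$$\psi_\alpha(b)=\frac{\alpha(2-\alpha)}2\int_0^\infty(e^{ibx}-1-ibx)\,x^{-\alpha-1}dx .$$

**Theorem 1 (fluctuations for $d\ge2$).** *If $d\ge3$, assume also that $m_q<\infty$ for some $q>\alpha$. Let $0<t_1<\dots<t_k$, and let $\varphi_1,\dots,\varphi_k$ be bounded measurable real functions of compact support. As $R\to\infty$,*
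$$E\exp\Big(i\sum_j\frac1{a_R(t_j)}\int\varphi_j(x/R)\big(u(t_j,x)-1\big)dx\Big)\longrightarrow\prod_j\exp\int\psi_\alpha(\varphi_j(x))\,dx .$$
*Moreover, $a_R(t)=R^{\,d/\alpha+(2/\alpha^2+o(1))\vartheta(R)}$, and $a_R(s)/a_R(t)\to0$ for $s<t$.*

Thus the fluctuation field converges to Gaussian white noise if $d=2$, and to totally skewed $\alpha$-stable white noise if $d\ge3$. For example, Poisson noise in $d=3$ produces $5/3$-stable fluctuations of size $R^{9/5+o(1)}$. The limits at distinct times are independent, in contrast with the continuous limit process in $d=1$.

**Theorem 2 (sharp rate for $d=1$).** *Fix $t>0$. Let $F_R=\int_{-R}^R(u(t,x)-1)dx$ and $\sigma_R^2=\operatorname{Var}F_R$. The Kolmogorov distance to the standard normal law satisfies*
$$d_K\big(F_R/\sigma_R,\mathcal N(0,1)\big)=R^{-1/2+(1+o(1))\vartheta(R)} .$$

Both theorems rest on the following one.

**Theorem 3 (tails, all $d\ge1$).** *For each $c>0$, as $r\to\infty$,*
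$$\frac{P(u(t,0)>cr)}{P(u(t,0)>r)}\to c^{-\alpha},\qquad P(u(t,0)>r)=r^{-\alpha+(2/d+o(1))\vartheta(r)},$$
*uniformly for $t$ in compact subsets of $(0,\infty)$. For $s<t$, $P(u(s,0)>r)=o\big(P(u(t,0)>r)\big)$.*

Under (H), this also identifies the constant left undetermined in [6, Theorem C(iii)].

**Corollary 4.** *For each $t>0$, almost surely,*
$$\max_{x\in\mathbb Z^d,\,|x|\le R}u(t,x)=R^{\,d/\alpha+(2/\alpha^2+o(1))\vartheta(R)}.$$

The proofs use the linearity of the equation and the positivity of the jumps. Signed jumps, allowed in [1, 10], are not covered.

### Method

The variable $u(t,0)$ has the law of the total mass of the solution started from a point. When this mass jumps by a factor exceeding $(\log r)^3$, the solution is almost a point mass again. Restarting at these times sandwiches the mass between two nearly equal renewal products. We show that the event $\{u>r\}$ requires many renewals. Pairs of very close Poisson atoms then supply an explicit smooth component of $\log u$, which gives regular variation.

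Chains of close atoms were identified as the source of large values in [6]. The use of localization to study large partition functions is inspired by Junk and Lacoin [8]. The smoothing step follows the classical approach to ratio limit theorems of Chung–Erdős and Neveu.

## 2. Preliminaries

Fix $J=[z_0,z_1]\subset(0,\infty)$ with $\nu(J)>0$. For $p<\alpha$ put
$$\theta=\theta(p)=\tfrac d2(\alpha-p),\qquad\text{so that}\qquad\int G_t(x)^pdx=c_pt^{\theta-1}.$$
For predictable $Y$ we use the standard inequalities [11]
$$E\Big|\iint Y\,dL\Big|^p\le Cm_p\iint E|Y|^p\qquad(p_0\le p\le2), \tag{2.1}$$
$$E\Big|\iint Y\,dL\Big|^p\le C\Big(m_2\iint\|Y\|_p^2\Big)^{p/2}+Cm_p\iint E|Y|^p\qquad(2\le p\le3). \tag{2.2}$$

By (2.1) and Gronwall's lemma, the solution associated with $\nu|_{[\varepsilon,\infty)}$ converges to $u(t,x)$ in $L^{p_0}$ as $\varepsilon\downarrow0$. We therefore **assume that $\nu$ is finite until the end of the proof of Proposition 8**. All constants and error terms there depend on $\nu$ only through $p_0$, $\nu|_J$ and an upper bound on $m_{p_0}+m_\alpha$. The resulting estimates for $u$ thus pass to the limit. Constants $c,C$ do not depend on $p$.

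For a probability measure $\rho$, the solution with initial condition $\rho$ is (see [3] and [2, Section 1.3])
$$Z(t,x)=e^{-m_1t}\int\rho(dx_0)\sum_{n\ge0}\sum G_{t-t_n}(x-x_n)\prod_{i=1}^nz_iG_{t_i-t_{i-1}}(x_i-x_{i-1}). \tag{2.3}$$
The inner sum is over chains of atoms $(t_i,x_i,z_i)$ of $N$ with $0=t_0<t_1<\dots<t_n<t$. Replacing $\rho$ by Lebesgue measure gives $u$.

The state at time $t$ is the measure $Z(t,x)dx$, plus $zZ(t,x')\delta_{x'}$ if $(t,x',z)$ is an atom. Let $Z_t$ be its total mass and $\rho_t$ its normalization. Then
$$Z_t=1+\int_0^t\!\!\int Z(s,x)L(ds,dx)$$
is a positive càdlàg martingale. An atom $(s,x,z)$ causes the relative jump $\Delta Z_s/Z_{s-}=z\varrho_s(x)$, where $\varrho_s(x)=Z(s,x)/Z_{s-}$ is a probability density.

We write $P_\rho$ for the law of this process, omitting the subscript when $\rho=\delta_0$. Formula (2.3) gives three facts.

* By time reversal, $u(t,x)$ has the law of $Z_t$ under $P$.
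* After a stopping time $\sigma$, the process divided by $Z_\sigma$ has conditional law $P_{\rho_\sigma}$.
* By linearity in $\rho$, translation invariance and Jensen's inequality,
$$E_\rho f(Z_t)\le Ef(Z_t)\quad\text{for convex }f. \tag{2.4}$$

From now on $p<\alpha$ is close to $\alpha$ unless stated otherwise. For $x\ge0$, the quantity $(1+x)^p-1-px$ is at most $Cx^p$ if $d\ge2$, and at most $C(x^2+x^p)$ if $d=1$. By Itô's formula, the drift of $Z_s^p$ is therefore at most
$$CZ_s^p(1+D_s),\qquad D_s=\int\varrho_s(x)^p\,1_{\{\varrho_s(x)\ge1\}}dx. \tag{2.5}$$

**Lemma 5.** *Let $g_p(t)=EZ_t^p$. The limit $\Lambda(p)=\lim_{t\to\infty} t^{-1}\log g_p(t)$ exists and is convex in $p$. There is a constant $C_1$ such that, with $\Lambda_+(p)=(C_1/\theta)^{1/\theta}$,*
$$e^{t\Lambda(p)}\le g_p(t)\le2e^{t\Lambda_+(p)},\qquad\log\Lambda(p)=\theta^{-1}\big(\log(1/\theta)+O(1)\big).$$

*Proof.* Let $k(t)=\int EZ(t,x)^pdx$. For $t\le1$,
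$$k(t)\le Ct^{\theta-1}+C\int_0^t(t-s)^{\theta-1}k(s)ds. \tag{2.6}$$
For $p\le2$ this follows from (2.1). For $d=1$ and $p>2$, use (2.2). Jensen's inequality bounds the contribution of its first term by $C\int_0^t(t-s)^{-1/2}k(s)ds$, and $\theta\le1/2$. Finiteness is justified by applying these estimates to the Picard iterates first.

Let $t_*=1/\Lambda_+$, so that $t_*^\theta/\theta=1/C_1$. For large $C_1$, integrating (2.6) gives $\int_0^{t_*}k\le C/C_1$. By (2.5),
$$g_p(t_*)\le e^{Ct_*}\Big(1+C\int_0^{t_*}k\Big)\le2 .$$
The Markov property and (2.4) give $g_p(t+s)\le g_p(t)g_p(s)$. This proves the existence of $\Lambda$ and both bounds on $g_p$. Convexity follows from Hölder's inequality.

For the lower bound on $\Lambda$, condition on the atoms with $z\in J$. The conditional mean of $Z_t$ is the total mass for the Lévy measure $\nu|_J$. Jensen's inequality and $(\sum x_i)^p\ge\sum x_i^p$ give
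$$g_p(t)\ge e^{-Ct}\sum_{n\ge0}\frac{(c\,\Gamma(\theta)t^\theta)^n}{\Gamma(n\theta+1)} .$$
The Laplace transform of the series diverges at $(c\Gamma(\theta))^{1/\theta}$. Hence $\Lambda\ge(c\Gamma(\theta))^{1/\theta}-C$. ∎

**Lemma 6.** *There is $c_0>0$ such that, for all $\rho$, $x$ and $s\le1$,*
$$E_\rho\sup_{v\le s}|Z_v-1|+E\big|Z(s,x)/G_s(x)-1\big|\le Cs^{c_0}.$$

*Proof.* Take $p=p_0$. Inequality (2.6) still holds, and iterating it gives $k(s)\le Cs^{\theta-1}$. By (2.1), $E|Z_s-1|^p\le Cs^\theta$. Now (2.4) and Doob's inequality bound the first term.

The shears $(v,x')\mapsto(v,x'+vx/s)$ preserve the law of $N$. By (2.3), the law of $Z(s,x)/G_s(x)$ therefore does not depend on $x$. So
$$c_ps^{\theta-1}E|Z(s,x)/G_s(x)-1|^p=\int E|Z(s,x')-G_s(x')|^pdx'\le Cs^{2\theta-1}.\qquad∎$$

For a cube $Q$ of side $\ell$, let $Q^+$ be the concentric cube of side $3\ell$. For $x\in Q$, let $\tilde u(s,x)$ be the conditional expectation of $u(s,x)$ given the atoms with spatial position in $Q^+$.

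**Lemma 7.** *For $s\le t$ and $x\in Q$, $E|u(s,x)-\tilde u(s,x)|\le Ce^{-\ell^2/(2t)}$.*

*Proof.* In the chain formula for $u$, replace $G$ by the Dirichlet heat kernel of $Q^+$. The result $u^D$ satisfies $u^D\le u$ and depends only on the atoms in $Q^+$. Its mean is the probability that Brownian motion from $x$ stays in $Q^+$ until time $s$. Finally, $E|u-\tilde u|\le2E(u-u^D)$. ∎

## 3. The tail

Let $\Psi_t(r)=E(u(t,0)/r-1)_+$. It is nondecreasing in $t$, because $Z$ is a martingale.

**Proposition 8.** *The assertions of Theorem 3 hold with $\Psi_t(r)$ in place of $P(u(t,0)>r)$.*

*Proof.* Let $t$ range over a compact subset of $(0,\infty)$ and let $r$ be large. Put
$$y=\log r,\qquad\vartheta=\frac{\log\log y}{\log y},\qquad K=y^3,\qquad\delta=y^{-\kappa},\qquad\kappa=\max(8,4/c_0).$$
Consider those $p$ with $\theta\in[\vartheta/2,2\vartheta]$. By Lemma 5, uniformly in this range,
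$$\Lambda(p)=y^{\vartheta/\theta+o(1)},\qquad\Lambda_+(p)=y^{\vartheta/\theta+o(1)},\qquad\delta^\theta\ge(\log y)^{-2\kappa}. \tag{3.1}$$
In particular $2\Lambda_+\delta\le1$.

Let $\sigma_1<\sigma_2<\cdots$ be the times at which the relative jump of $Z$ is at least $z_0$. Let $\tau$ be the first time at which it is at least $K$. Expectations involving $Z_\tau$ are restricted to $\{\tau<\infty\}$. By the definition of $\tau$ and Lemma 6,
$$\Delta Z_\tau\le Z_\tau\le(1+K^{-1})\Delta Z_\tau,\qquad P(\tau>s,\ Z_s\ge\tfrac12)\ge1-Cs^{c_0}. \tag{3.2}$$

### Step 1. Quick atoms

Suppose that $\rho(\{x_0\})\ge z_0/(1+z_0)$ for some $x_0$. This holds for $\delta_0$ and for every $\rho_{\sigma_i}$. For $s\le\delta$ and $|w|\le1$, let $\mathcal G(s,w)$ be the event that

* $|Z_v-1|\le y^{-3}$ for all $v<s$, and
* the solution started from $\delta_{x_0}$, evaluated at $(s,x_0+\sqrt s\,w)$, is within a factor $1\pm y^{-3}$ of $s^{-d/2}G_1(w)$.

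This event depends only on atoms before time $s$. By Lemma 6 it has probability at least $1/2$.

Call an atom $(s,x_0+\sqrt s\,w,z)$ *quick* if $s\le\delta$, $|w|\le1$, $z\in J$ and $\mathcal G(s,w)$ holds. A quick atom causes a jump $\Delta Z_s\ge cs^{-d/2}\ge cy^4$, and all earlier relative jumps are smaller than $z_0$. So there is at most one quick atom, and it occurs at time $\sigma_1=\tau$.

By the compensation formula, the sub-probability law of its coordinates $(s,w,z)$ dominates
$$\tfrac12s^{d/2}\,ds\,dw\,\nu(dz)\quad\text{on }(0,\delta]\times\{|w|\le1\}\times J. \tag{3.3}$$
Consequently,
$$E_\rho\big[(\Delta Z_\tau)^pe^{-\Lambda\tau};\tau=\sigma_1\big]\ge c\int_0^\delta s^{\theta-1}ds\ge\eta:=c(\log y)^{-2\kappa}. \tag{3.4}$$

### Step 2. Long waits for $\tau$ are costly

Put $q_\rho(s)=e^{-\Lambda s}E_\rho[Z_s^p;\tau>s]$ and $q=\sup_\rho q_\rho$. By the Markov property, $q$ is submultiplicative. We claim that, with $H=C/\eta=y^{o(1)}$ and $s_*=4H^2/\Lambda$,
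$$q(s_*)\le\tfrac12,\qquad q(s)\le2He^{-s/(2s_*)}. \tag{3.5}$$

For $\lambda>\Lambda$ let $\hat g(\lambda)=\int_0^\infty e^{-\lambda s}g_p(s)ds<\infty$. Keeping only the new point mass at time $\tau$ gives $Z_{\tau+s}\ge\Delta Z_\tau Z'_s$, where $Z'$ has law $P$ and is independent of the past. With (2.4), this yields
$$\hat g(\lambda)\ge\int_0^\infty e^{-\lambda s}E_\rho[Z_s^p;\tau>s]ds+E_\rho[(\Delta Z_\tau)^pe^{-\lambda\tau}]\,\hat g(\lambda). \tag{3.6}$$
Dividing by $\hat g(\lambda)$ and letting $\lambda\downarrow\Lambda$, we get
$$E_\rho[(\Delta Z_\tau)^pe^{-\Lambda\tau}]\le1\quad\text{for every }\rho. \tag{3.7}$$

Decompose (3.7) over the events $\{\tau=\sigma_{i+1}\}$ and apply (3.4) at time $\sigma_i$. This gives
$$\sum_{i\ge1}E_\rho[Z_{\sigma_i}^pe^{-\Lambda\sigma_i};\sigma_i<\tau]\le1/\eta .$$
Every atom with $z\in J$ and $\varrho_s(x)\ge1$ occurs at one of the times $\sigma_i$. By compensation,
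$$c\,E_\rho\int_0^\tau e^{-\Lambda s}Z_s^pD_s\,ds\le E_\rho\sum_{\sigma_i\le\tau}(\Delta Z_{\sigma_i})^pe^{-\Lambda\sigma_i}\le1+1/\eta .$$
Now apply (2.5) to $e^{-\Lambda s}Z_s^p$ stopped at $\tau$. Since $\Lambda$ is large,
$$q_\rho(s)+\frac\Lambda2\int_0^sq_\rho(v)dv\le H.$$
So $q\le H$, and the Markov property gives $q_\rho(s)\le Hq_\rho(v)$ for $v\le s$. Integrating over $v$, as in Datko's argument for semigroups, gives $s\,q_\rho(s)\le2H^2/\Lambda$. Thus $q(s_*)\le1/2$, and submultiplicativity proves (3.5).

### Step 3. A tilted renewal law

Let $A(p,\lambda)=E[Z_\tau^pe^{-\lambda\tau}]$. By (3.2), (3.5) and (3.7), $E[Z_\tau^pe^{-\Lambda\tau};\tau>js_*]\le2^{1-j}$ for integers $j\ge0$. Since $e^{1/2}<2$ and $1/(2s_*)=\Lambda/(8H^2)$, it follows that
$$A\big(p,(1-\tfrac1{8H^2})\Lambda(p)\big)\le C. \tag{3.8}$$

Applying (2.4) at time $\tau$ gives, for $\lambda>\Lambda$,
$$\hat g(\lambda)\le2H/\Lambda+A(p,\lambda)\hat g(\lambda).$$
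Since $\hat g(\lambda)\ge(\lambda-\Lambda)^{-1}$, we obtain $A(p,\Lambda)\ge1$.

Next take $\rho=\delta_0$ and $\lambda=2\Lambda_+$ in (3.6). The integral there is at least $c/\Lambda_+$ by (3.2), while $\hat g(2\Lambda_+)\le2/\Lambda_+$. Hence $A(p,2\Lambda_+)\le(1+K^{-1})^p(1-c)<1$.

There is thus a unique $\lambda(p)\in[\Lambda,2\Lambda_+]$ with $A(p,\lambda(p))=1$. Since $A$ is jointly convex, $\lambda(\cdot)$ is convex. By (3.8) and the continuity of $\Lambda$, the Laplace transform $A$ is finite near $(p,\lambda(p))$ for interior $p$. So $\lambda(\cdot)$ is smooth there.

Compare $\lambda'(p)$ with the difference quotients at $p\pm\varepsilon\vartheta$, for small fixed $\varepsilon$. By (3.1),
$$\lambda'(p)=y^{\vartheta/\theta+o(1)},\qquad\lambda(p)=o(\vartheta\lambda'(p)),$$
uniformly for $\theta/\vartheta$ in compact subsets of $(1/2,2)$. We can therefore **fix $p$** so that
$$t\lambda'(p)=y+y^{0.7}.$$
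Writing $\lambda=\lambda(p)$, we then have
$$\theta\sim\vartheta,\qquad\lambda=y^{1+o(1)},\qquad\lambda=o(\vartheta y),\qquad s_*=y^{-1+o(1)}. \tag{3.9}$$

Let $P^*$ be the probability measure with density $Z_\tau^pe^{-\lambda\tau}1_{\{\tau<\infty\}}$ with respect to $P$. Put $\xi=\log Z_\tau$ and $\mu=E^*\tau$. Implicit differentiation gives $E^*\xi=\lambda'(p)\mu$. We claim that
$$E^*e^{\tau/(2s_*)}\le C,\qquad E^*\xi^2\le Cy^{0.02},\qquad\mu\ge c/y. \tag{3.10}$$

The first bound follows from (3.8).

For the second, let $p'=p+y^{-0.01}$. Then $\Lambda(p')\le\lambda(p')\le\lambda+y^{0.99+o(1)}$. So (3.8) at $p'$ gives $E^*e^{y^{-0.01}\xi}=A(p',\lambda)\le C$. Also $E^*e^{-p\xi}\le1$.

For the third, (3.2) gives
$$E^*(2-\xi)_+\le Ee^{-\lambda\tau}\sup_{x>0}x^p(2-\log x)_+\to0 .$$
Thus $E^*\xi\ge1$, and $\mu\ge1/\lambda'(p)$.

### Step 4. The renewal sandwich

Take independent copies $Z^{(i)}$ of $Z$, with associated variables $(\tau_i,\xi_i)$. Let $T_n=\sum_{i\le n}\tau_i$ and $S_n=\sum_{i\le n}\xi_i$. On $\{T_n\le t<T_{n+1}\}$ put $n(t)=n$ and $\widehat Z_t=e^{S_n}Z^{(n+1)}_{t-T_n}$. For $f(x)=(x/r'-1)_+$ with any $r'>0$,
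$$Ef\big((1+K^{-1})^{-n(t)}\widehat Z_t\big)\le Ef(Z_t)\le Ef(\widehat Z_t). \tag{3.11}$$

For the lower bound, discard everything but the new point mass at time $\tau$, and repeat.

For the upper bound, move all the mass to one point at time $\tau$. By (2.4) this can only increase the expectation. Repeating $j$ times, and using $f(x)\le x/r'$, gives
$$Ef(Z_t)\le Ef(\widehat Z_t)+E[e^{S_j};T_j\le t]/r'\le Ef(\widehat Z_t)+e^tA(1,1)^j/r' .$$
Here $A(1,1)<1$, because $EZ_\tau\le1$ and $\tau>0$. Let $j\to\infty$.

Define
$$h(s,v)=1_{\{s\ge0\}}\,e^{-\lambda s-pv}E[(e^vZ_s-1)_+;\tau>s],\qquad I_n(b)=E^*h(t-T_n,S_n-y-b),$$
where under $E^*$ the steps are independent with law $P^*$. Since $(x-1)_+\le x^p$ and $\lambda\ge\Lambda$, (3.5) gives
$$0\le h(s,v)\le2He^{-s/(2s_*)}1_{\{s\ge0\}}. \tag{3.12}$$
Change measure in (3.11), and note that $(1+K^{-1})^n\le e^{1/y}$ for $n\le y^2$. We obtain
$$e^{-p/y}\sum_{n\le y^2}I_n(b+1/y)\ \le\ e^{p(y+b)-\lambda t}\,\Psi_t(re^b)\ \le\ \sum_{n\ge0}I_n(b). \tag{3.13}$$
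Below, $b$ and $b'$ range over a fixed bounded interval.

### Step 5. Rough bounds

By (3.10) and (3.12),
$$\sum_{n<y^{0.9}}I_n(b)\le2He^{-t/(2s_*)}\sum_{n<y^{0.9}}C^n\le e^{-y^{0.9}}.$$
Also $E^*e^{-\sqrt y\,\tau}\le1-\sqrt y\,\mu+yE^*\tau^2\le1-cy^{-1/2}$. Chernoff's bound gives
$$\sum_{n>y^2}I_n(b)\le2H\sum_{n>y^2}P^*(T_n\le t)\le e^{-y}. \tag{3.14}$$

Let $I(b)=\sum_{y^{0.9}\le n\le y^2}I_n(b)$. We claim that
$$e^{-Cy^{0.7}}\le I(b)\le2Hy^2. \tag{3.15}$$
The upper bound follows from (3.12). For the lower bound, take $n=\lfloor(t-y^{-0.4})/\mu\rfloor=y^{1+o(1)}$. Under $P^*$:

* $T_n$ has mean $t-y^{-0.4}+O(\mu)$ and variance at most $y^{-1+o(1)}$;
* $S_n$ has mean $y+y^{0.7}+O(y^{0.6})$ and variance at most $y^{1.02+o(1)}$.

By Chebyshev's inequality, with probability tending to one,
$$0\le t-T_n\le2y^{-0.4},\qquad2\le S_n-y-b\le2y^{0.7}.$$
On this event, (3.2) gives $h(t-T_n,S_n-y-b)\ge e^{-Cy^{0.7}}$. This proves (3.15).

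### Step 6. Smoothing

We show that $I(b)/I(b')\to1$ uniformly.

By (3.3), under $P^*$ the sub-probability law of the quick atom dominates $c\,s^{\theta-1}ds\,dw\,\nu(dz)$. When that atom is present,
$$\tau=s,\qquad\xi=\log(zG_1(w))+\tfrac d2\log(1/s)+O(y^{-3}).$$

Group the steps into consecutive disjoint pairs. Consider the event that both steps of a pair end with a quick atom, and that their durations satisfy
$$s_1\le\delta^2,\qquad s:=s_1+s_2\in[\delta/2,\delta].$$
In the coordinates $(s_1,s,w,z,w',z')$, the law on this event dominates the product measure
$$c\,s_1^{\theta-1}ds_1\cdot\delta^{\theta-1}ds\cdot dw\,\nu(dz)\,dw'\,\nu(dz').$$
By independent thinning, *mark* some of these pairs so that the law on the marking event is exactly this product measure. Pairs are then marked independently, each with probability $c\delta^{3\theta}/\theta\ge y^{-o(1)}$.

In a marked pair, $\frac d2\log(\delta^2/s_1)$ is exponential with rate
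$$\beta:=2\theta/d=\alpha-p=o(1),$$
and it is independent of $(s,w,z,w',z')$. Moreover $\log s_2=\log s+O(\delta)$. So, up to an error $O(y^{-3})$, the sum of the two $\xi$'s is this exponential variable plus a function of $(s,w,z,w',z')$.

Fix $n\in[y^{0.9},y^2]$, and let $M$ be the number of marked pairs among the first $n$ steps. We have shown that
$$|S_n-S_n'-W|\le C/y, \tag{3.16}$$
where, given $(M,T_n,S_n')$, the variable $W$ has the gamma density $\gamma_M(x)\propto x^{M-1}e^{-\beta x}$. Chernoff bounds for the binomial and gamma laws give
$$P^*\big(M<y^{0.8}\ \text{ or }\ W<M/(2\beta)\big)\le e^{-cy^{0.8}}.$$
For $x\ge M/(2\beta)$ and bounded $a$, we have $\gamma_M(x)\le e^{C\beta}\gamma_M(x+a)$. So, off the exceptional event, a bounded shift of $W$ costs a factor at most $e^{C\beta}$.

The error in (3.16) is absorbed by such a shift. Indeed, $e^{pv}h(s,v)$ is nondecreasing in $v$, so $h(s,v)\le e^{p(v'-v)}h(s,v')$ for $v\le v'$. With $V=S_n'+W-y$, we get
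$$\begin{aligned}
I_n(b)&\le(1+o(1))\,E^*h(t-T_n,V-b+C/y)\\
&\le(1+o(1))\,E^*h(t-T_n,V-b'-C/y)+e^{-cy^{0.8}}\\
&\le(1+o(1))\,I_n(b')+e^{-cy^{0.8}},
\end{aligned}$$
uniformly in $n$. Sum over $n$. The additive error is negligible by (3.15), so $I(b)\sim I(b')$.

### Step 7. Conclusion

By (3.13) and Steps 5 and 6,
$$\Psi_t(re^b)\sim e^{\lambda t-p(y+b)}I(0).$$
Since $p\to\alpha$, this gives $\Psi_t(re^b)/\Psi_t(r)\to e^{-\alpha b}$. By (3.9) and (3.15),
$$\log\Psi_t(r)=-\alpha y+\tfrac2d\theta y+\lambda t+O(y^{0.7})=-\alpha y+\big(\tfrac2d+o(1)\big)\vartheta y .$$
Finally let $s<t$. The upper bound in (3.13) also holds at time $s$, with the same $p$. By (3.12) and (3.14), $\Psi_s(r)\le CHy^2e^{\lambda s-py}$. Hence
$$\Psi_s(r)/\Psi_t(r)\le\exp\big(-\lambda(t-s)+Cy^{0.7}\big)\to0.\qquad∎$$

From now on $\nu$ is any measure satisfying (H).

**Proof of Theorem 3.** Let $\Pi(r)=r\Psi_t(r)=\int_r^\infty P(u(t,0)>x)dx$. For $c>1$,
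$$\frac{\Pi(r)-\Pi(cr)}{(c-1)r}\le P(u(t,0)>r)\le\frac{\Pi(r/c)-\Pi(r)}{(1-1/c)r}.$$
Apply Proposition 8 and let $c\downarrow1$. This gives $P(u(t,0)>r)\sim(\alpha-1)\Psi_t(r)$, locally uniformly in $t>0$. ∎

We also need the integrated tail $\mathcal T_t(r)=\int_0^tP(u(s,0)>r)ds$. For $s<t$, monotonicity in time and Proposition 8 give
$$\int_0^s\Psi_v(r)dv=o\Big(\int_0^t\Psi_v(r)dv\Big).$$
So $\int_0^t\Psi_v(r)dv\sim\int_{t/2}^t\Psi_v(r)dv$, and this is regularly varying. The preceding proof gives $\mathcal T_t(r)\sim(\alpha-1)\int_0^t\Psi_v(r)dv$. Therefore
$$\frac{\mathcal T_t(cr)}{\mathcal T_t(r)}\to c^{-\alpha},\qquad\mathcal T_t(r)=r^{-\alpha+(2/d+o(1))\vartheta(r)},\qquad\frac{\mathcal T_s(r)}{\mathcal T_t(r)}\to0\quad(s<t). \tag{3.17}$$

**Proof of Corollary 4.** Let $r_\pm=R^{d/\alpha+(2/\alpha^2\pm\varepsilon)\vartheta(R)}$. By Theorem 3,
$$R^dP(u(t,0)>r_\pm)=R^{(\mp\alpha\varepsilon+o(1))\vartheta(R)}.$$
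By a union bound, the probabilities that the maximum exceeds $r_+$ are summable along $R=2^k$.

For the lower bound, take $\ell=\log R$. Choose at least $c(R/\ell)^d$ lattice points in the ball, centred in cubes $Q$ of side $\ell$ with disjoint $Q^+$. The variables $\tilde u(t,x)$ at these points are independent. By Lemma 7, the probability that the maximum is below $r_-$ is at most $\exp(-R^{c\varepsilon\vartheta(R)})+CR^de^{-c\ell^2}$. Borel–Cantelli and monotonicity in $R$ finish the proof. ∎

## 4. Proof of Theorem 1

Take $q\in(\alpha,2]$ with $m_q<\infty$ if $d\ge3$, and $q=2$ if $d=2$. Put
$$\omega(x)=|x|^{p_0}\wedge|x|^q,\qquad\Theta(x)=\int(e^{izx}-1-izx)\nu(dz).$$
Then $|\Theta|\le C\omega$, and $\Theta$ is locally Lipschitz because $|\Theta'(x)|\le C|x|^{p_0-1}$. Also $\omega(cx)\le c^{p_0}\omega(x)$ for $0\le c\le1$, and $\omega(cx)\le c^2\omega(x)$ for $c\ge1$.

Let $\Phi(x)=x^2$ for $|x|\le1$, and $\Phi(x)=2|x|-1$ otherwise. This function is convex, and
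$$\Phi(x+v)-\Phi(x)-\Phi'(x)v\le4\Phi(v).$$
Using Itô's formula for predictable $Y$, and induction for independent centred $X_j$, we get
$$E\Phi\Big(\iint Y\,dL\Big)\le C\iint E\omega(Y),\qquad E\Phi\Big(\sum_jX_j\Big)\le4\sum_jE\Phi(X_j). \tag{4.1}$$

### Step 1. The normalization

Let
$$V_t(r)=\int_0^tE[u(s,0)^2\wedge r^2]ds=2\int_0^rx\mathcal T_t(x)dx.$$
Equation (1.1) reads $m_\alpha R^dV_t(a)=a^2$. By (3.17) and Karamata's theorem [4, Section 1.5],
$$\frac{r^2\mathcal T_t(r)}{V_t(r)}\to1-\frac\alpha2,\qquad V_t(r)=r^{2-\alpha+(2/d+o(1))\vartheta(r)}.$$
This gives the stated asymptotics of $a_R(t)$.

Since $V_t(r)\to\infty$, (3.17) also gives $V_s(r)/V_t(r)\to0$ for $s<t$. With $a=a_R(t)$ and any $\varepsilon\in(0,1)$, it follows that $m_\alpha R^dV_s(\varepsilon a)/(\varepsilon a)^2\to0$. As $V_s(r)/r^2$ is nonincreasing, $a_R(s)/a_R(t)\to0$.

Define a measure on $(0,\infty)$ by $\pi_R=R^d\int_0^tP(u(s,0)/a\in\cdot)\,ds$. Then
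$$m_\alpha\pi_R(x,\infty)\to(1-\alpha/2)x^{-\alpha},\qquad m_\alpha\int(x^2\wedge1)\,d\pi_R=1.$$
By Karamata's theorem,
$$\limsup_R\int\omega\,d\pi_R<\infty,\qquad\lim_{B\to\infty}\limsup_R\int_B^\infty\omega\,d\pi_R=0. \tag{4.2}$$
Moreover, for every real $b$,
$$\int\Theta(bx)\,\pi_R(dx)\to\psi_\alpha(b). \tag{4.3}$$
For $d\ge3$, Karamata's theorem gives $\limsup_R\int_0^\varepsilon\omega\,d\pi_R\le C\varepsilon^{q-\alpha}$. So we may pass to the limiting measure, and the substitution $x\mapsto x/z$ cancels the factor $m_\alpha$.

For $d=2$, we have $\int_\varepsilon^\infty\omega\,d\pi_R\to0$ for each $\varepsilon>0$. The measures $m_2(x^2\wedge1)\pi_R(dx)$ therefore converge to $\delta_0$. Now (4.3) follows from $\Theta(x)\sim-m_2x^2/2$ as $x\to0$.

Finally, (4.2) at a time $t'<t$ gives
$$R^d\int_0^{t'}E\omega(u(s,0)/a)\,ds\le C\big(a_R(t')/a\big)^{p_0}\to0. \tag{4.4}$$

### Step 2. A law of large numbers

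Let $\varphi$ be bounded with compact support, and let $0\le t'<t$. We claim that
$$\int_{t'}^t\!\!\int\Theta\big(\varphi(x/R)u(s,x)/a\big)dx\,ds\longrightarrow\int\psi_\alpha(\varphi(x))dx\quad\text{in probability}. \tag{4.5}$$
The means converge by (4.2)–(4.4) and dominated convergence. It remains to prove concentration.

Fix a large $B$ and a small $w>0$. Tile space by cubes $Q$ of side $\ell=\log R$, and set
$$\zeta_Q=\int_{t-w}^t\int_Q\Theta\Big(\varphi(x/R)\big((\tilde u(s,x)/a)\wedge B\big)\Big)dx\,ds .$$
Passing from the left side of (4.5) to $\sum_Q\zeta_Q$ makes three errors in $L^1$:

* Restricting time to $[t-w,t]$ costs $o(1)$, by (4.4).
* Truncating at $B$ costs at most $C\int_B^\infty\omega\,d\pi_R$.
* Replacing $u$ by $\tilde u$ costs at most $C_BR^de^{-c\ell^2}=o(1)$, by Lemma 7.

We have $|\zeta_Q|\le C_Ba^{-1}\int_{t-w}^t\int_Q\tilde u$. Jensen's inequality, for the time average and for the conditional expectation, gives
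$$E\Phi(|\zeta_Q|)\le C_B\sup_{s\le t}E\Phi\Big(\frac wa\int_Qu(s,x)dx\Big).$$
By the stochastic Fubini theorem,
$$\int_Qu(s,x)dx=\ell^d+\int_0^s\!\!\int(G_{s-v}*1_Q)(x)\,u(v,x)\,L(dv,dx).$$
The function $G_{s-v}*1_Q$ is at most $1$ and has integral $\ell^d$. Hence (4.1) and (4.2) give
$$E\Phi(|\zeta_Q|)\le C_B\big(\ell^{2d}a^{-2}+w^{p_0}\ell^dR^{-d}\big).$$

Only $O((R/\ell)^d)$ cubes contribute, and the $\zeta_Q$ split into $3^d$ families of independent variables. Applying (4.1) to real and imaginary parts,
$$E\Phi\Big(\Big|\sum_Q(\zeta_Q-E\zeta_Q)\Big|\Big)\le C_B\big(R^d\ell^da^{-2}+w^{p_0}\big).$$
The first term tends to zero because $a^2\ge R^{d+c\vartheta(R)}$. Letting $R\to\infty$, then $w\to0$, then $B\to\infty$ proves (4.5).

### Step 3. Characteristic functions

By the stochastic Fubini theorem,
$$\frac1a\int\varphi(x/R)(u(t,x)-1)dx=\frac1a\int_0^t\!\!\int(G_{(t-s)/R^2}*\varphi)(x/R)\,u(s,x)\,L(ds,dx).$$
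We have $\sup_{s\le t}\|G_{s/R^2}*\varphi-\varphi\|_{L^1}\to0$. By (4.1) and (4.2), we may replace the convolution by $\varphi$, with an error tending to zero in probability. By (4.1) and (4.4), we may also discard the times $s\le t'$, for any fixed $t'<t$.

Put $t_0=0$. Up to an error tending to zero in probability, the sum in Theorem 1 is therefore $\mathcal M_{t_k}$, where
$$\mathcal M_s=\int_0^s\!\!\int Y\,dL,\qquad Y(s,x)=\sum_j1_{(t_{j-1},t_j]}(s)\frac{\varphi_j(x/R)\,u(s,x)}{a_R(t_j)} .$$
Let $\Xi_s=\int_0^s\int\Theta(Y)$. The time intervals are disjoint, so (4.5) gives
$$\Xi_{t_k}\to\Xi_*:=\sum_j\int\psi_\alpha(\varphi_j(x))dx\quad\text{in probability}.$$

The process $\exp(i\mathcal M_s-\Xi_s)$ is a local martingale, and $-\operatorname{Re}\Xi_s$ is continuous and nondecreasing. Stop when the latter reaches $1-\operatorname{Re}\Xi_*$. The stopped process is bounded and so has mean one. The probability of stopping before $t_k$ tends to zero. Bounded convergence gives $Ee^{i\mathcal M_{t_k}}\to e^{\Xi_*}$. ∎

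## 5. Proof of Theorem 2

Here $\alpha=3$ and $\theta=(3-p)/2$. By [1, Theorem 1.1], $\sigma_R^2/R$ has a finite positive limit. Fix a small $\varepsilon>0$. For large $r$, choose $p$ with $\theta=(1+\varepsilon)\vartheta(r)$. Then $\Lambda_+(p)=(\log r)^{1/(1+\varepsilon)+o(1)}$, so Lemma 5 gives
$$Eu(t,0)^p=r^{o(\vartheta(r))}. \tag{5.1}$$

Divide $[-R,R]$ into consecutive intervals $Q_j$ of a common length $\ell\in[\log R,2\log R]$. Put
$$X_j=\int_{Q_j}(\tilde u(t,x)-1)dx,\qquad\tilde F=\sum_jX_j,\qquad\tilde\sigma^2=\operatorname{Var}\tilde F .$$
The $X_j$ are centred and 2-dependent, with $X_j\ge-\ell$ and $EX_j^2\le C\ell^2$.

Interpolating between Lemma 7 and a fixed moment of order above two gives $\|F_R-\tilde F\|_2=O(R^{-10})$. Replacing $F_R/\sigma_R$ by $\tilde F/\tilde\sigma$ thus changes the Kolmogorov distance to $\mathcal N(0,1)$ by $O(R^{-1})$.

**Upper bound.** Chen and Shao [5, Theorem 2.6] prove the following. If centred $m$-dependent variables $Y_j$ have a sum of variance one, and $2<p\le3$, then
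$$d_K\Big(\sum_jY_j,\mathcal N(0,1)\Big)\le75(10m+1)^{p-1}\sum_jE|Y_j|^p .$$
We have $E|X_j|^p\le(2\ell)^pEu(t,0)^p$. Using (5.1) with $r=R$,
$$d_K(\tilde F/\tilde\sigma,\mathcal N(0,1))\le C\ell^2R^{1-p/2}Eu(t,0)^p=R^{-1/2+(1+\varepsilon+o(1))\vartheta(R)}.$$

**Lower bound.** We first show that $U=\int_0^1u(t,x)dx$ satisfies
$$P(U>r)\ge r^{-3+(2-o(1))\vartheta(r)}. \tag{5.2}$$
The variable $U$ is the terminal value of the nonnegative martingale
$$U_s=1+\int_0^s\!\!\int(G_{t-v}*1_{[0,1]})(x)\,u(v,x)\,L(dv,dx),\qquad s\le t.$$
The kernel in this formula is at least $c>0$ for $x\in[0,1]$. For $f(x)=(x/r-1)_+^2$ and $x,v\ge0$,
$$f(x+v)-f(x)-f'(x)v\ge1_{\{v\ge2r\}}.$$
By Itô's formula, $Ef(U)$ is at least the expected number of jumps of size at least $2r$. Hence $Ef(U)\ge c\,\mathcal T_t(Cr)$. On the other hand, Hölder's and Jensen's inequalities give
$$Ef(U)\le\big(r^{-p}Eu(t,0)^p\big)^{2/p}P(U>r)^{1-2/p}.$$
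By (5.1), $r^{-p}Eu(t,0)^p=r^{-3+(2+2\varepsilon+o(1))\vartheta(r)}$. Together with (3.17), this gives $P(U>r)\ge r^{-3+(2-C\varepsilon)\vartheta(r)}$ for large $r$, which proves (5.2).

Now take $r=\tilde\sigma\log R$. For indices $j$ divisible by three, consider the events
$$\mathcal E_j=\{X_j>3r\}\cap\Big\{\sum_{|i-j|>2}X_i\ge-r\Big\}\cap\bigcap_{3\mid i,\ i\ne j}\{X_i\le3r\}.$$
They are disjoint, and on each of them $\tilde F>2r-4\ell>r$. The last two conditions are jointly independent of $X_j$. By Chebyshev's inequality they fail with probability at most $CR\ell/r^2=o(1)$.

By Lemma 7, $P(X_j>3r)\ge P(U>4r)-Ce^{-c\ell^2}$. So (5.2) gives
$$P(\tilde F/\tilde\sigma>\log R)\ge\frac{cR}\ell\big(P(U>4r)-Ce^{-c\ell^2}\big)\ge R^{-1/2+(1-o(1))\vartheta(R)}.$$
The standard normal tail at $\log R$ is smaller than every power of $1/R$. This proves the lower bound. ∎
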